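# A short proof of the 1/4-approximation for incentive-aware threshold mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghtalab, Immorlica, Lucier and Wang showed that, for a Gaussian-smoothed population of strategic agents, a density optimization oracle yields a linear threshold mechanism with a quarter of the optimal welfare gain, up to an additive $\varepsilon$. We give a one-page, self-contained proof of this theorem for their unmodified algorithm. The idea is that a small rotation of a threshold mechanism can be paid for by slightly lowering its threshold. The proof uses no Gaussian estimates and also works without smoothing. Separately, we show that different queries to the same oracle remove the factor $1/4$.

## 1. The theorem and what is new

### The model

We use the model of [1]. An agent has features $X=Y+\sigma Z\in\mathbb R^n$, where $\|Y\|\le r$ and $Z\sim N(0,I)$ is independent of $Y$. Let $\mathcal D$ be the law of $X$. The quality of $x$ is $w_f\cdot x-b_f$, where $\|w_f\|=1$.

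The designer sees only a projection $Px$. Put
$$V=\operatorname{Img}(P),\qquad a=\|Pw_f\|.$$
The model requires each score $w\cdot x$ with $w\in V$ to depend only on $Px$. Hence $P$ is orthogonal and $a\le1$.

A *mechanism* is a pair $(w,b)$, where $w\in V$ is a unit vector and $b\in\mathbb R$. It pays $1$ if $w\cdot x\ge b$ and $0$ otherwise. Agents may move at cost $c$ per unit of Euclidean distance. The *gain* of a mechanism is the expected increase in quality when agents best respond. Let $\mathrm{OPT}$ be the supremum of the gain over all mechanisms.

Put $\ell=1/c$. For an agent who falls short by $t=b-w\cdot x>0$, the cheapest way to be paid is to move to $x+tw$. She does so exactly when $t\le\ell$, with ties resolved in favour of moving, as in [1]. All other agents stay put. Therefore, with
$$\varphi(t)=t\,\mathbf 1[0\le t\le \ell],\qquad S(w,b)=\mathbb E\,\varphi(b-w\cdot X),$$
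we have
$$\mathrm{Gain}(w,b)=(w\cdot w_f)\,S(w,b).$$

The *density optimization oracle* $\mathcal O(\mathcal D',\lambda,K)$ takes any distribution $\mathcal D'$, margin $\lambda$ and set $K\subseteq\mathbb R^n$. It returns a pair $(w,b)$ maximizing $\Pr_{x\sim \mathcal D'}[0\le b-w\cdot x\le\lambda]$ over unit vectors $w\in K$ and $b\in\mathbb R$. In particular, $\mathcal O(\mathcal D,\ell,K)$ maximizes
$$M(w,b)=\Pr[0\le b-w\cdot X\le \ell].$$
As in [1], oracle calls and evaluations of $S$ are primitive operations. Write $K_\eta=\{w\in V: w\cdot w_f=\eta\}$.

> **Algorithm 1 of [1], with mesh $h\in(0,1]$.**
> 1. Let $N$ consist of $1$ and the multiples of $h$ in $[0,1]$.
> 2. For each $\eta\in aN$ such that $K_\eta$ contains a unit vector, compute $(w_\eta,b_\eta)=\mathcal O(\mathcal D,\ell,K_\eta)$.
> 3. Among all the candidates $(w_\eta,b_\eta)$ and $(w_\eta,b_\eta+\ell/2)$, return a mechanism $g$ of largest gain.

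### The best previous result

**Theorem A** (Haghtalab, Immorlica, Lucier and Wang [1, Theorem 3]). *Fix $\mathcal D$ as above with $0<\sigma=O(r)$. For every small enough $\varepsilon$, Algorithm 1 with $h=\min\{\varepsilon^4,\varepsilon^2\sigma^4/r^4\}$ runs in time $\operatorname{poly}(n,1/\varepsilon)$, makes $O\big(\varepsilon^{-4}+r^2/(\varepsilon^2\sigma^2)\big)$ oracle calls, and returns $g$ with*
$$\mathrm{Gain}(g)\ge \tfrac14\mathrm{OPT}-\varepsilon .$$

The only earlier proof I know of is the original one. Its main step is a two-sided continuity estimate for $S$ [1, Lemma 3]. That estimate is proved by truncating $\mathcal D$ to a ball, rotating $\mathbb R^n$, and comparing densities point by point. It uses three auxiliary Gaussian lemmas: an anti-concentration bound, a tail bound and a density-ratio bound. It is then combined with a discretization lemma and a comparison of $S$ with $M$. Finally, the truncation radius and tail probability are balanced against the mesh.

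### What is new

We give a much shorter proof of the following stronger statement about the same algorithm.

**Theorem 1.** *For every $\sigma\ge0$, $c>0$ and $h\in(0,1]$, Algorithm 1 makes at most $1/h+2$ oracle calls and returns $g$ with*
$$\mathrm{Gain}(g)\ \ge\ \tfrac14\mathrm{OPT}-r\sqrt{h/2}.$$

The continuity estimate, its three supporting lemmas and the balancing of parameters all disappear. The oracle optimizes over $b$, so when we round the direction $w$ we are free to lower $b$ at the same time. A one-sided pointwise inequality then suffices. In particular, Theorem 1 covers $\sigma=0$, where $S$ can be discontinuous.

Section 2 proves Theorem 1 and deduces Theorem A, using no outside result. Section 3 is not needed for that proof. It shows that $\lceil 2\pi r/\varepsilon\rceil$ different queries to the same oracle achieve gain $\mathrm{OPT}-\varepsilon$.

**Credit.** The algorithm, the formula for the gain and the idea of shifting by $\ell/2$ are from [1]. Inequality (2) below is a pointwise form of the case analysis in their Lemma 4. Inequality (1) is the familiar fact that slightly lowering a posted price loses little revenue. This one-sided Lipschitz property is used in pricing and threshold learning [2, 3, 4]. Here we use it to absorb a change of direction.

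## 2. The proof

We use two properties of the ramp $\varphi$:
$$\varphi(t)\le\varphi(t')+(t-t')\qquad\text{whenever } t'\le t, \tag{1}$$
$$\varphi(t)\ \le\ \ell\,\mathbf 1[0\le t\le\ell]\ \le\ 2\varphi(t)+2\varphi(t+\ell/2). \tag{2}$$
Both are trivial if $t\notin[0,\ell]$. If $t\in[0,\ell]$, then (1) holds because $\varphi(t')\ge t'$ for all $t'\le \ell$. Also, (2) holds because $t\le\ell$ and one of $t$ and $t+\ell/2$ lies in $[\ell/2,\ell]$.

**Lemma (rotate and lower).** *If $w,w'$ are unit vectors and $r\|w-w'\|\le\delta$, then for every $b$,*
$$S(w,b)\le S(w',b-\delta)+2\delta .$$

*Proof.* Let $\xi\sim N(0,1)$ be independent of $Y$, and put
$$T=b-w\cdot Y-\sigma\xi,\qquad T'=b-\delta-w'\cdot Y-\sigma\xi .$$
Each of $w\cdot Z$ and $w'\cdot Z$ is standard normal and independent of $Y$. Hence $S(w,b)=\mathbb E\varphi(T)$ and $S(w',b-\delta)=\mathbb E\varphi(T')$. Since $T-T'=\delta+(w'-w)\cdot Y\in[0,2\delta]$, the claim follows from (1). ∎

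*Proof of Theorem 1.* There are at most $|N|\le 1/h+2$ oracle calls. Put $\delta=r\sqrt{2h}$. We must show that every mechanism $(w,b)$ satisfies
$$\mathrm{Gain}(w,b)\le4\,\mathrm{Gain}(g)+2\delta.$$
All candidates have nonnegative gain, so we may assume $w\cdot w_f>0$.

Let $u=Pw_f/a$, so that $z\cdot w_f=a\,(z\cdot u)$ for all $z\in V$. Write $w=su+\sqrt{1-s^2}\,v$, where $s\in(0,1]$ and $v\in V$ is a unit vector orthogonal to $u$. (If $s=1$, take $v=0$.) Let $s'$ be the least element of $N$ with $s'\ge s$, and put
$$w'=s'u+\sqrt{1-s'^2}\,v,\qquad \eta=as'.$$
Then $w'$ is a unit vector in $K_\eta$, and $w\cdot w_f\le\eta\le1$. Moreover,
$$w\cdot w'\ \ge\ ss'+(1-s'^2)\ =\ 1-s'(s'-s)\ \ge\ 1-h,$$
so $r\|w-w'\|\le r\sqrt{2h}=\delta$. Therefore
$$
\begin{aligned}
\mathrm{Gain}(w,b)
&\le \eta\,S(w',b-\delta)+2\delta &&\text{by the Lemma and } w\cdot w_f\le\eta\le 1\\
&\le \eta\,\ell\,M(w',b-\delta)+2\delta &&\text{by (2)}\\
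&\le \eta\,\ell\,M(w_\eta,b_\eta)+2\delta &&\text{by optimality of the oracle}\\
&\le 2\,\mathrm{Gain}(w_\eta,b_\eta)+2\,\mathrm{Gain}(w_\eta,b_\eta+\ell/2)+2\delta &&\text{by (2)}\\
&\le 4\,\mathrm{Gain}(g)+2\delta &&\text{by the choice of } g. \qquad ∎
\end{aligned}
$$

*Proof of Theorem A.* Let $\varepsilon\le\min\{1,\,1/r,\,\sigma^2/r^2\}$. Then $h=\varepsilon^4$, so the error in Theorem 1 is at most $r\varepsilon^2\le\varepsilon$, and there are at most $\varepsilon^{-4}+2$ oracle calls. The algorithm computes $Pw_f$ once and evaluates two gains per call, so it runs in time $\operatorname{poly}(n,1/\varepsilon)$. ∎

### Remarks on the parameters

These remarks are not needed for the proof.

1. The condition $\varepsilon\le\sigma^2/r^2$ plays no role in the accuracy. It reconciles the mesh printed in [1], for which $1/h=\max\{\varepsilon^{-4},r^4/(\varepsilon^2\sigma^4)\}$, with the call count and running time printed there. Theorem 1 applies equally to $h=\min\{\varepsilon^4,\varepsilon^2\sigma^2/r^2\}$, which gives the printed call count without this condition.

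2. Theorem 1 also allows the mesh $h=\min\{1,2\varepsilon^2/r^2\}$. This gives error at most $\varepsilon$ for every $\varepsilon>0$, with $O(1+r^2/\varepsilon^2)$ calls, independently of $\sigma$, $c$ and $n$.

3. The condition $\varepsilon\le1/r$ fixes a unit of length, and one can use $\ell\le2$ instead. Indeed, for $\sigma>0$ the variable $\sigma\xi$ has density at most $1/\sigma$. Conditioning on $Y$ therefore gives $M(w,b)\le M(w',b)+\delta/\sigma$. Starting the chain from $\mathrm{Gain}(w,b)\le\eta\ell M(w,b)$ then bounds the error by $\ell\delta/(4\sigma)$. For $\varepsilon\le 1$, both meshes in Remark 1 satisfy $h\le\varepsilon^2\sigma^2/r^2$, so this error is at most $\ell\varepsilon/2$.

## 3. The same oracle can remove the factor 1/4

The factor $4$ comes only from (2), which compares the ramp with an indicator. We can avoid this comparison by building the ramp into the distribution given to the oracle. This is possible because a translation along $w_f$ changes $w\cdot x$ by the same amount for every $w\in K_\eta$.

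Assume $a>0$, since otherwise every gain is zero.

> **Algorithm 2.** Put $m=\lceil2\pi r/\varepsilon\rceil$ and $\gamma=\varepsilon/2$. Let $\tau$ be independent of $X$, with density $2\varphi/\ell^2$.
> 1. For $j=0,\dots,m-1$, put $\eta=a\cos\frac{j\pi}{2m}$ and let $\mathcal D_\eta$ be the law of $X+(\tau/\eta)\,w_f$. Compute $(w_\eta,b_\eta)=\mathcal O(\mathcal D_\eta,\gamma,K_\eta)$.
> 2. Among the candidates $(w_\eta,b_\eta-\gamma)$, return a mechanism $g$ of largest gain.

**Theorem 2.** *For all $\sigma\ge0$ and $r,c,\varepsilon>0$, Algorithm 2 makes at most $\lceil2\pi r/\varepsilon\rceil$ oracle calls and returns $g$ with $\mathrm{Gain}(g)\ge\mathrm{OPT}-\varepsilon$.*

As before, sets $K_\eta$ that contain no unit vector are skipped.

*Proof.* Fix one of the values $\eta$. For a unit vector $z\in K_\eta$ and $\beta\in\mathbb R$, the oracle's objective is
$$\Pr[0\le\beta-z\cdot X-\tau\le\gamma]=\frac2{\ell^2}\int_0^\gamma S(z,\beta-t)\,dt ,$$
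as one sees by conditioning on $X$. Thus $(w_\eta,b_\eta)$ maximizes
$$A(z,\beta)=\frac1\gamma\int_0^\gamma S(z,\beta-t)\,dt.$$
For $0\le t\le\gamma$, inequality (1) gives
$$S(z,\beta)-t\ \le\ S(z,\beta-t)\ \le\ S(z,\beta-\gamma)+(\gamma-t).$$
Average over $t$, using the left inequality at $(z,\beta)$ and the right one at $(w_\eta,b_\eta)$. This yields
$$S(z,\beta)\ \le\ A(z,\beta)+\tfrac\gamma2\ \le\ A(w_\eta,b_\eta)+\tfrac\gamma2\ \le\ S(w_\eta,b_\eta-\gamma)+\gamma. \tag{3}$$

Now take a mechanism $(w,b)$. As before, we may assume $w\cdot w_f>0$, so the angle between $w$ and $u=Pw_f/a$ lies in $[0,\pi/2)$. Rotate $w$ towards $u$ until this angle is first a multiple of $\pi/(2m)$. The resulting unit vector $w'$ lies in one of the queried sets $K_\eta$, with $w\cdot w_f\le\eta\le1$. Also, $r\|w-w'\|\le\pi r/(2m)\le\varepsilon/4$. By the Lemma and (3),
$$\mathrm{Gain}(w,b)\le\eta\,S(w',b-\tfrac\varepsilon4)+\tfrac\varepsilon2\le\eta\,S(w_\eta,b_\eta-\gamma)+\gamma+\tfrac\varepsilon2\le\mathrm{Gain}(g)+\varepsilon.\qquad ∎$$

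Algorithm 2 calls the oracle on modified distributions and with a different margin. Definition 1 of [1] allows both. Theorem 1 needs the oracle only for the given $\mathcal D$ and $\ell$.
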